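\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Arctic cones of the $T$-system]{Arctic cones of the $T$-system with initial data on arbitrary stepped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dimer models whose partition functions solve the $T$-system, or
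octahedron recurrence, with initial data on an arbitrary stepped surface. For a
given solution, the height functions of all these models are sections of one
random function on the three-dimensional lattice. For the solutions attached to
an M-curve of any genus, with arbitrary sequences of spectral parameters, we prove
that the mean height differs from an explicit minimax of a harmonic function by at
most a constant depending only on the curve. The bound holds for every size, every
surface and every position. We also prove that the height concentrates, and that
the four corners are exactly frozen up to an exponentially small probability. All
doubly periodic slanted initial data are covered. This extends the arctic ellipse
theorem of Di Francesco and Vu, and proves their conjecture that all holographic
views of a solution are sections of a single cone. The proof replaces saddle point
expansions by a conformally invariant $L^2$ estimate.
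\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $T$-system determines a function $T_{i,j,k}$ on a three-dimensional lattice
from its values on a two-dimensional stepped surface. Speyer \cite{Speyer} proved
that each value $T_{i,j,k}$ is the partition function of a dimer model. Its graph
is dual to the part of the surface inside the pyramid with apex $(i,j,k)$, and its
weights are read off the initial data. A flat surface gives the Aztec diamond
\cite{EKLP}. A slanted plane gives the pinecones of Bousquet-M\'elou, Propp and
West \cite{BPW}, whose matchings are counted by Gale--Robinson sequences.

Large models of this kind have frozen corners, separated from a liquid region by
an arctic curve. For the uniform Aztec diamond the curve is a circle \cite{JPS},
and the limit shape of the height function was found in \cite{CEP}. Periodic
weights also produce facets inside the liquid region \cite{KOS}.

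Di Francesco and Soto-Garrido \cite{DFSG} computed arctic curves by linearizing
the $T$-system. Di Francesco and Vu \cite{DFV} extended this to planes with an
integer normal $(r,s,t)$. Their main theorem \cite[Theorem 3.4]{DFV} gives an
arctic ellipse for one special choice of weights on each such plane. They also
computed curves for a $2\times2$-periodic family with $r=s$, and observed that one
solution can be viewed along different planes. In \cite[Section 7.2]{DFV} they
conjectured that all these ``holographic'' views are sections of a single cone,
and suggested that this cone separates the phases of a three-dimensional model.

The strongest results so far use the inverse Kasteleyn matrix and Fock's
parametrization of weights by an M-curve \cite{Fock,BCT}. Berggren and Borodin
\cite{BB} analyzed the Aztec diamond with generic doubly periodic weights.
Boutillier and de Tili\`ere \cite{BT} inverted its Kasteleyn matrix for all Fock
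weights and lifted the genericity assumptions. Bobenko and Bobenko \cite{BoBo}
treated quasi-periodic weights by a variational method. The closest work to ours
is that of Berggren, Borodin and George \cite{BBG}. They obtain arctic curves,
limit shapes and local statistics for periodic weights on ``astroidal'' subgraphs
of periodic minimal graphs. For quadrilateral Newton polygons these are domains of
pinecone type, so we regard the limit shape on a plane of rational slope with
periodic weights as known. They also report independent work of Boutillier, de
Tili\`ere and Deb on the inverse Kasteleyn matrix of Speyer's graphs, which we have
not seen. Particular slanted graphs are studied in \cite{BF,Nic,KV}.

In this paper we assume no periodicity of the graph or of the weights, and we give
a bounded error at finite size. Take a solution built from an M-curve $\Sigma$ of
genus $g$ and four arbitrary sequences of parameters, and take any stepped surface.
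Our main result, Theorem \ref{main}, states that the height $h(p)$ at each face $p$
satisfies
\[
 \bigl|\EE\,h(p)-\Phi(p)\bigr|\le C,\qquad
 \Phi(p)=\frac1\pi\,\inf_\gamma\ \sup_{z\in\gamma}V_p(z).
\]
Here $V_p$ is an explicit harmonic function on a planar domain with $g$ holes, and
$\gamma$ runs over the paths between two boundary arcs. The constant $C$ depends
only on $\Sigma$. It does not depend on the size, the surface, the parameters or
the point $p$, which may lie on the arctic curve or at a cusp. We know of no
earlier bound of this uniformity, even for the Aztec diamond. The theorem also
gives Gaussian concentration around $\Phi$ and exact freezing of the corners. As
consequences we obtain a quantitative ellipse theorem on every surface (Corollary
\ref{ellipse}), and the cone conjecture for all doubly periodic initial data
(Theorem \ref{cone}).

Several ingredients are borrowed. Our three-dimensional model is Propp's
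generalized domino shuffling \cite{EKLP,Propp}, written for heights as in
\cite{Zhang} and run between stepped surfaces as in Speyer's proof. Linear wave
equations for dimer observables appear in \cite{DFSG,CR}. Theta function solutions
of the $T$-system are classical \cite{KLWZ}. Our function $F$ below is the action
function of \cite{BB,BT,BBG}, and the role of harmonic functions is emphasized in
\cite{KP}. Replacing contours by cutoff functions is in the spirit of \cite{MM}.
The new step is the estimate. The action function is at most two-to-one, whatever
the genus and the parameters, and this bounds the error through the $L^2$
boundedness of the Beurling transform.

In Section 2 we construct the three-dimensional model for any positive solution.
Section 3 introduces the finite-gap solutions and computes their mean height
exactly. Section 4 contains the main theorem, its proof and two examples. Section 5
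treats periodic slanted data and the holographic principle. Section 6 lists what
remains open.

\section{$T$-system and dimers}

\subsection{General setting and stepped surfaces}
We fix a positive solution, on $\Lambda=\{(i,j,k)\in\Z^3: i+j+k\text{ even}\}$, of
\[
T_{i,j,k+1}T_{i,j,k-1}=T_{i+1,j,k}T_{i-1,j,k}+T_{i,j+1,k}T_{i,j-1,k}.
\]
After a translation the apex is the origin. We call $n=-k$ the \emph{depth}, and
use the integer coordinates
\[
x_1=\tfrac{n+i+j}2,\quad x_2=\tfrac{n-i+j}2,\quad x_3=\tfrac{n-i-j}2,\quad
x_4=\tfrac{n+i-j}2,
\]
with indices modulo $4$. Thus $x_1+x_3=x_2+x_4=n$. The pyramid $\cP$ is the set
where all $x_m\ge0$, that is $n\ge|i|+|j|$. A point is \emph{interior} if all
$x_m>0$.

Let $e_m$ be the vector that adds $1$ to $x_m$ and $x_{m+1}$ and fixes the other
two coordinates, and let $e=e_1+e_3=e_2+e_4$. The octahedron with bottom $p$ has
top $p-e$ and equator $p-e_1,\dots,p-e_4$. The $T$-system reads $L_p+R_p=1$, where
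\[
L_p=\frac{T_{p-e_2}T_{p-e_4}}{T_pT_{p-e}},\qquad
R_p=\frac{T_{p-e_1}T_{p-e_3}}{T_pT_{p-e}} .
\]

A \emph{stepped surface} $S\subset\Lambda$ has one point, of depth $n_{i,j}$, over
each $(i,j)\in\Z^2$, with depths differing by $\pm1$ at neighboring sites.
Neighboring points are joined by \emph{slanted sides} $\{q,q+e_m\}$. A unit square
whose depths alternate between two values is a tile. Any other unit square has
vertices $q$, $q+e_m$, $q+e_{m+1}$, $q+e_m+e_{m+1}$, and the \emph{horizontal
side} $\{q+e_m,q+e_{m+1}\}$ cuts it into two triangular tiles.

We always assume that $S$ has finitely many interior points. Let $\cG_S$ be the
graph whose edges are dual to the sides with at least one interior endpoint. Give
the side $\{q,q'\}$ the weight $1/(T_qT_{q'})$, and let $\PP_S$ be the resulting
probability measure on dimer configurations of $\cG_S$. This is the model of
\cite{Speyer} and \cite[Theorem 2.4]{DFV}, whose partition function is the value
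of $T$ at the apex up to a monomial factor. Replacing $n_{i,j}$ by
$\max(n_{i,j},|i|+|j|)$ changes neither $\cG_S$ nor its weights, so in this
section we take $S\subset\cP$.

\subsection{Dimer configurations as height functions}
The four frozen states will be the linear forms
\[
f_1=0,\qquad f_2=x_2,\qquad f_3=x_2-x_3,\qquad f_4=x_1 .
\]
On the faces $x_m=0$ and $x_{m+1}=0$ of $\cP$ we have $f_m=\min(x_1,x_2)$.

A \emph{height function} is a map $h:S\to\Z$, equal to $\min(x_1,x_2)$ on
$\partial\cP$, such that along each slanted side
\begin{equation}\label{incr}
h(q+e_m)-h(q)=1-\eps,\ \ \eps,\ \ -\eps,\ \ \eps\qquad\text{for }m=1,2,3,4,
\end{equation}
with $\eps\in\{0,1\}$. The side is \emph{occupied} if $\eps=1$. We also require
that no triangle have two occupied slanted sides. A horizontal side is occupied if
the slanted sides of its triangles are not.

\begin{lemma}
Recording the occupied sides is a bijection from the height functions on $S$ to the
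dimer configurations of $\cG_S$.
\end{lemma}
\begin{proof}
The increments \eqref{incr} sum to zero around a square tile if and only if
exactly one side is occupied. They sum to zero around a pair of triangles if and
only if both have the same number of occupied slanted sides. So a height function
occupies exactly one side of each tile.

If $q$ and $q+e_m$ lie on $\partial\cP$, then $x_{m+2}$ or $x_{m+3}$ vanishes at
both points. Hence $h=f_{m+2}$ at both, and the side is empty. Next, suppose that a
pair of triangles with upper vertex $q$ has an interior vertex. Then
$x_{m+3}(q)>0$, so $x_m(q)+x_{m+2}(q)>0$, and one endpoint of the horizontal side
is interior. Therefore the occupied side of a tile with an interior vertex is
always an edge of $\cG_S$, and $h$ gives a dimer configuration.

Conversely, take a dimer configuration and declare empty all slanted sides with
both ends on $\partial\cP$. By the above, the increments sum to zero around every
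unit square, so they integrate to a function $h$. The set $S\cap\partial\cP$ is
connected, since it contains all distant sites and is stable under steps that
increase $|i|+|j|$. So $h=\min(x_1,x_2)$ on it, for one choice of the additive
constant.
\end{proof}

These definitions are invariant under the \emph{quarter turn}, which renames
$x_{m+1}$ as $x_m$ and replaces $h$ by $f_2-h$. It permutes the four frozen states
cyclically.

\subsection{A three-dimensional model}
We define a random function $H$ on the lattice points of $\cP$. On $\partial\cP$
let $H=\min(x_1,x_2)$. At interior points, in order of increasing depth and with
independent coins, let
\begin{equation}\label{rule}
H(p)=\begin{cases}
\max\bigl(H(p-e_2),\,H(p-e_4)\bigr)&\text{with probability }L_p,\\
\min\bigl(H(p-e_1)+1,\,H(p-e_3)\bigr)&\text{with probability }R_p.
\end{cases}
\end{equation}
Clearly $H\ge0$.

\begin{thm}\label{holo}
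For every stepped surface $S$, the restriction of $H$ to $S$ is a height function
with law $\PP_S$.
\end{thm}
\begin{proof}
The claim is trivial for $S=\partial\cP$. Otherwise let $p$ be a deepest interior
point of $S$. Its four neighbors on $S$ are the points $p-e_m$, since a deeper
neighbor would be interior. Replacing $p$ by $q=p-e$ gives a surface
$S'\subset\cP$ with smaller total depth. We assume the claim for $S'$.

Write $h^m=h(p-e_m)$. On both $S$ and $S'$, the conditions on a height function
force $h^2-h^1$, $h^4-h^1$, $h^3-h^2$, $h^3-h^4\in\{0,1\}$. After subtracting
$h^1$ from all heights, the possibilities are
\begin{equation}\label{table}
\begin{array}{c|cccccc}
(h^2,h^4,h^3)&(0,0,0)&(0,0,1)&(1,0,1)&(0,1,1)&(1,1,1)&(1,1,2)\\ \hline
h(q)&0&0&0&0&0\text{ or }1&1\\
h(p)&0&0\text{ or }1&1&1&1&1
\end{array}
\end{equation}
So the same functions on $S\cap S'$ extend to $S$ and to $S'$.

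We compare their weights. Sides with both ends on $\partial\cP$ only contribute a
constant factor, so we may include them near $p$. Let $Z_q$ be the weight of the
occupied slanted sides at $q$, summed over $h(q)$, and define $Z_p$ likewise. For
consecutive equatorial vertices $u,u'$, exactly one of the four sides
$qu,qu',pu,pu'$ is occupied, by \eqref{incr}. The segment $uu'$ is a side of
exactly one of the two surfaces. As a side of $S'$ it is occupied when $qu,qu'$
are both empty, and as a side of $S$ it is occupied in the opposite case. Hence,
up to a constant factor, the ratio of the weights on $S'$ and on $S$ is
\[
\frac{Z_q}{Z_p}\prod_{qu,\,qu'\text{ empty}}\frac1{T_uT_{u'}} .
\]
Let $\Pi=\prod_mT_{p-e_m}$. There are three cases.
\begin{itemize}
\item No side at $q$ is occupied. The $T$-system gives $Z_p=T_q/(T_p\Pi)$, while
$Z_q=1$ and the product is $\Pi^{-2}$.
\item One side $qu$ is occupied. The occupied side at $p$ goes to the opposite
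vertex $\bar u$. So $Z_q/Z_p=T_pT_{\bar u}/(T_qT_u)$, and the product is
$T_u/(T_{\bar u}\Pi)$.
\item Two sides at $q$ are occupied. Then $Z_q=T_p/(T_q\Pi)$, $Z_p=1$, and the
product is $1$.
\end{itemize}
The ratio is $T_p/(T_q\Pi)$ in each case. So $\PP_S$ and $\PP_{S'}$ have the same
marginal on $S\cap S'$.

In the second column of \eqref{table}, the lower value of $h(p)$ occupies the
sides to $p-e_1$ and $p-e_3$, and the upper value occupies the other two. The
lower value therefore has conditional probability $L_p$. In the other columns both
lines of \eqref{rule} give the forced value. Since the coin at $p$ is independent
of $H|_{S'}$, the claim follows for $S$.
\end{proof}

In particular the law of $h(p)$ is the same for all surfaces through $p$. We write
$\bar h(p)=\EE H(p)$.

\begin{cor}\label{wavecor}
At every interior point $p$, of depth $n$, we have
\begin{equation}\label{wave}
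\bar h(p)+\bar h(p-e)=L_p\bigl(\bar h(p-e_2)+\bar h(p-e_4)\bigr)
+R_p\bigl(\bar h(p-e_1)+\bar h(p-e_3)\bigr),
\end{equation}
and $\PP(|H(p)-\bar h(p)|\ge y)\le2e^{-2y^2/n}$ for $y>0$.
\end{cor}
\begin{proof}
Take $S$ and $S'$ as above, with $S$ the surface of depth
$\max(|i|+|j|,\,n-|i-i_p|-|j-j_p|)$. Condition on the equatorial heights. In the
second column of \eqref{table} the mean of $h(p)$ is $R_p$. In the fifth column
the mean of $h(q)$ under $\PP_{S'}$ is $L_p$, because the upper value occupies the
sides to $p-e_1$ and $p-e_3$. So \eqref{wave} holds in each column.

Changing all the coins at one depth changes $H$ at that depth by at most $1$. The
rule \eqref{rule} is monotone and commutes with adding constants, so this bound
persists at greater depths. The tail estimate is the bounded differences
inequality \cite{McD} for the at most $n$ independent layers of coins.
\end{proof}

\section{The case of finite-gap initial data: solution and mean height}

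\subsection{Finite-gap $T$-system solutions}
Let $\Sigma$ be an M-curve of genus $g\ge0$. This is a compact Riemann surface with
an antiholomorphic involution $\sigma$ that fixes $g+1$ ovals $X_0,\dots,X_g$. The
ovals cut $\Sigma$ into two planar domains. We call one of them $\Sigma^+$ and its
closure $X$. We orient $X_0$ as part of $\partial X$, and call $X_1,\dots,X_g$ the
\emph{holes}.

Let $\omega_1,\dots,\omega_g$ be the holomorphic differentials normalized on the
holes, $\theta$ the Riemann theta function and $E$ the prime form. Inside $\theta$,
a divisor stands for its Abel image. We use the following standard facts
\cite[Chapter VI]{Fay}, \cite[Section 2]{BCT}. One has
$\sigma^*\omega_j=\overline{\omega_j}$, so the Abel map is real on $X_0$. The
function $\theta$ is positive and periodic on $\R^g$. When $X_0$ is cut open into
an interval, $E(\lambda,\lambda')$ is real and of constant sign for
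$\lambda<\lambda'$, in a real trivialization. In genus zero $\theta=1$ and
$E(z,w)=w-z$.

Fix $\kappa\in\R^g$ and disjoint closed arcs $I_1,I_2,I_3,I_4$ of $X_0$, in this
cyclic order. Fix four \emph{arbitrary} sequences $(\lambda^m_l)_{l\in\Z}$ with
$\lambda_l^m\in I_m$, called the \emph{angles}. Define
\begin{align}
D(p)&=\sum_{m=1}^4(-1)^{m-1}\sum_{l=1}^{x_m}\lambda^m_l,\notag\\
T_p&=\theta(\kappa+D(p))\prod_{1\le m<m'\le4}\ \prod_{l=1}^{x_m}\prod_{l'=1}^{x_{m'}}
\bigl|E(\lambda^m_l,\lambda^{m'}_{l'})\bigr|^{(-1)^{m+m'}}.\label{sol}
\end{align}
For $x<0$ we read $\sum_{l=1}^x$ as $-\sum_{l=x+1}^0$, and similarly for products.
The divisor $D(p)$ has degree zero. For $z,w\in\Sigma$ put
\[
\Psi_p(z)=\prod_\lambda E(\lambda,z)^{\nu_\lambda}\ \text{ if }\
D(p)=\sum_\lambda\nu_\lambda\lambda,\qquad
u_p(z,w)=\frac{\Psi_p(z)}{\Psi_p(w)}\,
\frac{\theta(\kappa+D(p)+z-w)}{\theta(\kappa+D(p))}.
\]

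\begin{lemma}\label{fay}
Formula \eqref{sol} solves the $T$-system, and $p\mapsto u_p(z,w)$ solves the
linear equation \eqref{wave}.
\end{lemma}
\begin{proof}
Fix $p$, and let $\lambda_m=\lambda^m_{x_m}$ and $o=D(p)-\lambda_1-\lambda_3$. At
the vertices $p,\ p-e,\ p-e_2,\ p-e_4,\ p-e_1,\ p-e_3$, the divisor $D$ equals
$o+\lambda_a+\lambda_b$ with $ab=13,\,24,\,12,\,34,\,23,\,14$ respectively. Write
$\theta_{ab}=\theta(\kappa+o+\lambda_a+\lambda_b)$ and
$E_{ab}=E(\lambda_a,\lambda_b)$. From \eqref{sol},
\begin{equation}\label{LR}
L_p=\frac{\theta_{12}\theta_{34}E_{12}E_{34}}{\theta_{13}\theta_{24}E_{13}E_{24}},
\qquad
R_p=\frac{\theta_{14}\theta_{23}E_{14}E_{23}}{\theta_{13}\theta_{24}E_{13}E_{24}}.
\end{equation}
Fix $w$ and set
\[
[z_1z_2z_3]=\theta(\kappa+o-w+z_1+z_2+z_3)\,E(z_1,z_2)E(z_1,z_3)E(z_2,z_3).
\]
Fay's determinant identity \cite[Corollary 2.19]{Fay}, with three generic auxiliary
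points, writes this as $\det(\phi(z_1),\phi(z_2),\phi(z_3))$ for a function $\phi$
with values in $\mathbb C^3$. Abbreviate $\lambda_a$ to $a$. The Pl\"ucker relation
gives
\[
[13w][24w]=[12w][34w]+[14w][23w],
\]
and the two terms on the right, divided by the left side, are $L_p$ and $R_p$. So
$L_p+R_p=1$. The relation holds for any vector in place of $\phi(w)$. Substitute
$\phi(w)+\tau\phi(z)$, take the coefficient of $\tau$, and divide by
$[13w][24w]$. This gives \eqref{wave} for the six ratios $[abz]/[abw]$. These
ratios are the six values of $u$, up to a common factor.
\end{proof}

We call a positive solution \emph{finite-gap} if its coefficients are given by
\eqref{LR}. By Theorem \ref{holo} its dimer measures depend only on these
coefficients. Moving the apex shifts the angle sequences and $\kappa$. The quarter
turn relabels the arcs and changes the signs of $D$ and $\kappa$. Neither changes
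$\Sigma$.

\subsection{The mean height}
Consider
\[
B_p(z,w)=u_p(z,w)\,\frac{\theta(\kappa+w-z)}{\theta(\kappa)E(z,w)^2}.
\]
The function $\Psi_p$ has multiplier $1$ around the holes and
$\exp(2\pi\ii D(p)_j)$ along the dual cycles. These multipliers have modulus one,
and they cancel those of the other factors. So $B_p$ is a single-valued meromorphic
differential in each variable. It has a double pole at $z=w$. For $p\in\cP$ its
other poles are at the angles of $D(p)$: those in $I_2\cup I_4$ for $z$, and those
in $I_1\cup I_3$ for $w$. Expanding at the diagonal gives
\begin{equation}\label{res}
\Res_{w=z}B_p=-(dF+\eta)(z),\qquad \Res_{z=w}B_p=(dF+\eta)(w),
\end{equation}
where
\[
F=\log\Psi_p,\qquad
\eta=\sum_{j=1}^g\bigl(\partial_j\log\theta(\kappa+D(p))
-\partial_j\log\theta(\kappa)\bigr)\omega_j .
\]
The coefficients of $\eta$ are real, and are bounded in terms of $\Sigma$ alone.

\begin{thm}\label{mean}
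Let $C_1,C_2$ be small positively oriented loops around $I_1,I_2$. For every
lattice point $p\in\cP$,
\[
\bar h(p)=-\frac1{(2\pi\ii)^2}\oint_{z\in C_2}\oint_{w\in C_1}B_p(z,w).
\]
\end{thm}
\begin{proof}
The right side solves \eqref{wave} by Lemma \ref{fay}. A solution of \eqref{wave}
is determined by its values on $\partial\cP$, so it suffices to check these. If
$x_1=0$ or $x_2=0$, one loop encloses no pole and the integral vanishes. If
$x_3=0$, the only pole in $w$ outside $C_1$ is $w=z$. By \eqref{res} the right side
is then $-\frac1{2\pi\ii}\oint_{C_2}(dF+\eta)=x_2$. If $x_4=0$, integrating first
in $z$ gives $\frac1{2\pi\ii}\oint_{C_1}(dF+\eta)=x_1$. In each case the value is
$\min(x_1,x_2)$.
\end{proof}

\section{The case of finite-gap initial data: arctic phenomenon}

\subsection{The limit shape}
Let $D$ be a divisor of degree zero on $X_0$ with real coefficients. Let $dF$ be
the unique meromorphic differential with simple poles, residues given by $D$, and
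purely imaginary periods. For $D=D(p)$ this is the differential in \eqref{res}.
Write $F=U+\ii V$.

The function $U$ is single-valued on $\Sigma$. By uniqueness
$\sigma^*dF=\overline{dF}$. Hence $U\circ\sigma=U$, and $V$ is locally constant on
the ovals and single-valued on $X$. Along $X_0$ it drops by $\pi\nu$ at a point
with coefficient $\nu$. All values of $V$ lie between its extreme values on $X_0$.
Indeed, an extremum on a hole would make $U$ strictly monotone around that hole, by
Hopf's lemma.

We call $D=D_1-D_2+D_3-D_4$ \emph{admissible} if each $D_m$ is a nonnegative
divisor on $I_m$. We denote its mass by $x_m$, as for $D(p)$. The \emph{gap} $G_m$
is the component of $X_0\setminus\supp D$ that contains the arc between $I_m$ and
$I_{m+1}$. We normalize $V=0$ on $G_1$. Then $V=\pi f_m$ on $G_m$. Define
\begin{equation}\label{Phi}
\Phi(D)=\frac1\pi\,\inf_\gamma\ \sup_{z\in\gamma}V(z),
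\end{equation}
where $\gamma$ runs over the paths in $\Sigma^+$ that join $G_1$ to $G_3$. By the
maximum principle just stated,
\begin{equation}\label{lip}
|\Phi(D)-\Phi(D')|\le\frac1\pi\sup_{X_0}|V_D-V_{D'}| .
\end{equation}
If all $x_m>0$, then $(-1)^{m-1}U$ goes from $-\infty$ to $+\infty$ along $G_m$.
We measure its failure to be monotone by
\[
\delta_m(D)=\sup\bigl\{(-1)^{m-1}\bigl(U(z)-U(z')\bigr):\ z,z'\in G_m,\
z\text{ precedes }z'\bigr\}\ge0 .
\]
We write $\Phi(p)$ and $\delta_m(p)$ when $D=D(p)$.

\begin{thm}\label{main}
For each M-curve $\Sigma$ there is a constant $C$ with the following property. Take
any finite-gap solution with curve $\Sigma$, any stepped surface $S$, and any
interior point $p\in S$, of depth $n$. Then
\begin{enumerate}
\item $\bigl|\EE_S\,h(p)-\Phi(p)\bigr|\le C$;
\item $\PP_S\bigl(|h(p)-\Phi(p)|\ge C+y\bigr)\le2e^{-2y^2/n}$ for all $y>0$;
\item $\PP_S\bigl(h(p)\ne f_m(p)\bigr)\le Ce^{-\delta_m(p)}$ for $m=1,2,3,4$.
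\end{enumerate}
\end{thm}

The pyramid has at most $(N+1)^3$ lattice points of depth at most $N$. So, with
probability tending to one, $|H-\Phi|=O(\sqrt{N\log N})$ at all of them, and hence
on all surfaces at once.

To prove the theorem we first describe the level lines of $V$.

\subsection{Level lines}\label{lines}
Fix an admissible $D$ with all $x_m>0$. Near a point $\lambda$ with coefficient
$\nu\neq0$, the function $\exp(F/\nu)$ is a local coordinate. Replace $\lambda$ by
the half-circle of directions pointing into $X$. This gives a compact planar
surface $\hat X$ on which $V$ is continuous, and $U$ is continuous with values in
$[-\infty,\infty]$.

The outer boundary of $\hat X$ consists of closed arcs $J_m$ and the gaps, in the
order $J_1,G_1,\dots,J_4,G_4$. On $J_m$ the function $V$ goes monotonically from
$\pi f_{m-1}$ to $\pi f_m$. We have $U=-\infty$ on the half-circles in
$J_1\cup J_3$, and $U=+\infty$ on those in $J_2\cup J_4$. We use repeatedly that
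two paths in $\hat X$ must meet if their endpoints interlace on the outer boundary.

Put $v_*=\pi\Phi(D)$. Paths in $\hat X$ can be pushed into $\Sigma^+$, so they may
be used in \eqref{Phi}. Following the outer boundary shows that
$0\le v_*\le\pi x_2$.

Call a level $v$ \emph{regular} if it is neither a critical value of $V$ in
$\Sigma^+$ nor a value of $V$ on the ovals. All but finitely many levels are
regular. At a regular level, $\{V=v\}$ is a compact one-dimensional manifold along
which $U$ is strictly monotone. It is therefore a union of arcs, which we call
\emph{lines}. Each line runs from $U=-\infty$ to $U=+\infty$, and $F$ maps it
bijectively onto $\R+\ii v$.

Each $J_m$ contains at most one endpoint at level $v$. So there are at most two
lines at that level, and each joins some $J_m$ to $J_{m+1}$. Let
$W_m\subset\Sigma^+$ be the union of the lines joining $J_m$ to $J_{m+1}$. Then
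\begin{equation}\label{two}
\begin{gathered}
F\text{ is injective on each }W_m,\\
\text{and takes each value of regular level at most twice in }X.
\end{gathered}
\end{equation}
The union of the $W_m$ is dense and has full measure in $X$. With closures taken
in $X\setminus\supp D$, let
\[
\Gamma^-=\overline{W_1\cup W_2}\cap\overline{W_3\cup W_4},\qquad
\Gamma^+=\overline{W_1\cup W_4}\cap\overline{W_2\cup W_3}.
\]
Thus $\Gamma^-$ is where lines ending on $J_2$ touch lines ending on $J_4$, and
$\Gamma^+$ is where lines starting on $J_1$ touch lines starting on $J_3$. Both
sets are nonempty, since $X\setminus\supp D$ is connected. Put
$c^-=\sup_{\Gamma^-}U$ and $c^+=\inf_{\Gamma^+}U$.

\begin{lemma}\label{cross}
\begin{enumerate}
\item $V\le v_*$ on $W_1\cup W_3$, and $V\ge v_*$ on $W_2\cup W_4$. Every regular
level in $(0,v_*)$ has a line in $W_1$.
\item $V=v_*$ on $\overline{W_m}\cap\overline{W_{m'}}$ for $m\ne m'$, and hence on
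$\Gamma^\pm$.
\item $c^-\le c^+$. In particular both numbers are finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A line in $W_1$ or $W_3$ meets every path from $G_1$ to $G_3$, so its level is
at most $v_*$. A line in $W_2$ at level $v$ extends along $J_2$ and $J_3$ to a path
from $G_1$ to $G_3$ on which $\max V=v$. So $v\ge v_*$, and the same holds for
$W_4$. At a regular level in $(0,v_*)$ some line ends on $J_2$. It cannot be in
$W_2$, so it is in $W_1$.

(2) For $m'=m\pm1$ this follows from (1). Suppose that
$z\in\overline{W_1}\cap\overline{W_3}$ and $V(z)<v_*$. Go from $G_1$ along $J_1$ to
a line of $W_1$ passing near $z$. Follow this line, cross near $z$ to a line of
$W_3$, and follow that line and then $J_3$ to $G_3$. On this path $\max V<v_*$,
which is impossible. Similarly, a point of $\overline{W_2}\cap\overline{W_4}$ with
$V>v_*$ gives a path from $G_2$ to $G_4$ on which $\min V>v_*$. It meets every path
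from $G_1$ to $G_3$, which again contradicts \eqref{Phi}.

(3) Let $z\in\Gamma^-$, $z'\in\Gamma^+$ and $\eps>0$. Following two lines upward
from points near $z$ gives a path from $J_2$ to $J_4$ on which $U\ge U(z)-\eps$.
Following two lines downward from points near $z'$ gives a path from $J_1$ to $J_3$
on which $U\le U(z')+\eps$. The paths meet, so $U(z)\le U(z')+2\eps$.
\end{proof}

\begin{lemma}\label{frozen}
If $\delta_1(D)>0$, then $W_1$ is empty, $\Phi(D)=0$, and
$c^+-c^-\ge\delta_1(D)$.
\end{lemma}
\begin{proof}
Let $z$ precede $z'$ in $G_1$, and let $0<2\eps<U(z)-U(z')$. The function $U$ is
harmonic and symmetric on $\Sigma\setminus\supp D$, so it has no local extremum on
$X\setminus\supp D$. Hence there is a path $\gamma$ from $z$ to $J_2\cup J_4$ on
which $U>U(z)-\eps$. Likewise there is a path $\gamma'$ from $z'$ to
$J_1\cup J_3$ on which $U<U(z')+\eps$.

These paths are disjoint, and the boundary order is $J_1,z,z',J_2,J_3,J_4$. So
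$\gamma$ ends on $J_4$ and $\gamma'$ ends on $J_3$. A line from $J_1$ to $J_2$
would meet $\gamma$ and later $\gamma'$, although $U$ increases along it. Thus
$W_1$ is empty, and $v_*=0$ by Lemma \ref{cross}(1).

Finally, every path from $J_1$ to $J_3$ meets $\gamma$, and every path from $J_2$
to $J_4$ meets $\gamma'$. Applying this to the paths in the proof of Lemma
\ref{cross}(3) gives $c^+\ge U(z)$ and $c^-\le U(z')$.
\end{proof}

The next lemma is needed only to evaluate $\Phi$.

\begin{lemma}\label{saddle}
The differential $dF$ has at most one zero $\zeta$ in $\Sigma^+$. If it exists, it
is simple and $v_*=V(\zeta)$. Otherwise $v_*$ is a value of $V$ on the ovals.
\end{lemma}
\begin{proof}
By \eqref{two} a zero $\zeta$ is simple, and each nearby value of regular level has
two preimages near $\zeta$, lying in different sets $W_m$. Lemma \ref{cross}(2)
gives $V(\zeta)=v_*$. Using levels just below and just above $v_*$, we see that
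$\zeta$ lies in the closure of all four $W_m$. So $U(\zeta)=c^-=c^+$. A second zero
would have the same value of $F$, contradicting \eqref{two}.

It remains to show that $v_*$ is never regular. If it were, then $0<v_*<\pi x_2$,
and the line ending on $J_2$ would vary continuously for levels near $v_*$. But it
starts on $J_1$ for levels below $v_*$, and on $J_3$ for levels above $v_*$.
\end{proof}

\subsection{Asymptotics of the mean height}
Now let $D=D(p)$ with $p$ interior. From here on $C$ and $O(\cdot)$ depend only on
$\Sigma$. We write $\|\cdot\|$ for the $L^2$ norm of $1$-forms on $\Sigma$, which
is conformally invariant.

\begin{lemma}\label{beurling}
For $m=1,2$ let $\chi_m$ be a real Lipschitz function on $\Sigma$, equal to $1$
near $\supp D_m$ and to $0$ near the rest of $\supp D$. Then
\[
\Bigl|\bar h(p)-\frac1{2\pi\ii}\int_\Sigma\chi_1\,d\chi_2\wedge(dF+\eta)\Bigr|
\le C\,\|e^{U}d\chi_2\|\,\|e^{-U}d\chi_1\| .
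\]
\end{lemma}
\begin{proof}
By mollification we may assume that the $\chi_m$ are smooth. Let
\[
\beta(z)=\sum_{\lambda\in\supp D_1}\Res_{w=\lambda}B_p(z,w).
\]
This is a meromorphic differential with poles in $\supp D$. By Theorem \ref{mean}
and Stokes' formula,
\begin{equation}\label{stokes}
\bar h(p)=-\sum_{\lambda\in\supp D_2}\Res_\lambda\beta
=\frac1{2\pi\ii}\int_\Sigma d\chi_2\wedge\beta .
\end{equation}
Now fix $z\notin\supp D$ and apply Stokes' formula to $\chi_1(w)B_p(z,w)$, with
small discs removed around the poles. By \eqref{res}, the double pole at $w=z$
contributes $\partial\chi_1-\chi_1(dF+\eta)$ to the sum of residues. Therefore
\begin{equation}\label{cauchy}
\beta-\chi_1(dF+\eta)=-\partial\chi_1
-\frac1{2\pi\ii}\ \mathrm{p.v.}\!\int_{w\in\Sigma}d\chi_1(w)\wedge B_p(\,\cdot\,,w).
\end{equation}

Write $B_p=\Psi_p(z)\Psi_p(w)^{-1}K(z,w)$, and normalize $U=\log|\Psi_p|$. The
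kernel $K$ depends on the solution and on $p$ only through $\kappa$ and
$\kappa+D(p)$. These lie in the compact torus $\R^g/\Z^g$, on which $\theta>0$.
Cover $\Sigma$ by finitely many coordinate discs. In each disc, with a branch of
$\Psi_p$ chosen,
\[
K(z,w)=\bigl((z-w)^{-2}+O(|z-w|^{-1})\bigr)\,dz\,dw,
\]
and $|K|=O(1)$ away from the diagonal. The first term is a multiple of the kernel
of the Beurling transform, which is bounded on $L^2$. The remainder defines a
bounded operator by Schur's test. Splitting $d\chi_1$ with a partition of unity, we
obtain from \eqref{cauchy}
\[
\bigl\|e^{-U}\bigl(\beta-\chi_1(dF+\eta)\bigr)\bigr\|\le C\|e^{-U}d\chi_1\| .
\]
Insert this in \eqref{stokes} and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{holo} we may replace $h(p)$ by $H(p)$.

\emph{The cutoffs.} Consider the half-lines $\ell^-=(-\infty,c^-]+\ii v_*$ and
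$\ell^+=[c^+,\infty)+\ii v_*$ in $\mathbb C$. By Lemma \ref{cross},
$F(\Gamma^\pm)\subset\ell^\pm$. Let $\varphi^\pm=\min(1,\dist(\cdot,\ell^\pm))$ and
$\tau(u)=\min(1,\max(0,u))$. For a large $M\ge1$ define
\begin{align*}
\chi_2&=\varphi^-(F)\,\tau(M+U)\quad\text{on }\overline{W_1\cup W_2},\\
\chi_1&=\varphi^+(F)\,\tau(M-U)\quad\text{on }\overline{W_1\cup W_4},
\end{align*}
and let each function be zero on the rest of $X$. Extend them to $\Sigma$ by
$\chi_m\circ\sigma=\chi_m$.

The boundaries of the two closed sets lie in $\Gamma^-$ and $\Gamma^+$, where the
respective formulas vanish. Near a point of $\supp D$, all lines end at that point
and $|U|$ is large. So $\chi_1$ and $\chi_2$ satisfy the hypotheses of Lemma
\ref{beurling}.

\emph{The error term.} On each $W_m$ we use $F=u+\ii v$ as a coordinate, which
\eqref{two} allows. The gradient of $\varphi^-$ is at most $1$, and is supported in
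$\{u\le c^-+1,\ |v-v_*|\le1\}$. The gradient of $\tau(M+u)$ is at most $1$, and is
supported in $\{-M\le u\le1-M\}$. On each $W_m$ the variable $v$ ranges over an
interval of length at most $\pi n$. Hence
\[
\|e^Ud\chi_2\|^2\le C\bigl(e^{2c^-}+ne^{-2M}\bigr),\qquad
\|e^{-U}d\chi_1\|^2\le C\bigl(e^{-2c^+}+ne^{-2M}\bigr),
\]
the second bound being proved in the same way. For $M$ large enough,
\begin{equation}\label{energy}
\|e^Ud\chi_2\|\,\|e^{-U}d\chi_1\|\le Ce^{c^--c^+}\le C .
\end{equation}

The form $\operatorname{Im}\eta$ vanishes along the ovals, so it equals $dY$ for a
function $Y$ on $X$. We take $Y=0$ on $X_0$, and then $|Y|\le C$. The involution
$\sigma$ reverses orientation and conjugates $dF+\eta$. So Lemma \ref{beurling}
gives
\begin{equation}\label{master}
\bar h(p)=\frac1\pi\int_X\chi_1\,d\chi_2\wedge dV
+\frac1\pi\int_X\chi_1\,d\chi_2\wedge dY+O\bigl(e^{c^--c^+}\bigr).
\end{equation}
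The form $\chi_1\,d\chi_2$ vanishes almost everywhere outside $W_1$.

\emph{The first integral.} This is the integral, over the levels $v\in(0,v_*)$, of
$\int\chi_1\,d\chi_2$ along the line of $W_1$ at level $v$. Along such a line
$\chi_2$ increases from $0$ to $1$, so the inner integral lies in $[0,1]$. If
$v<v_*-1$, then $\varphi^\pm=1$ on the line, and $\chi_2$ varies only where
$\chi_1=1$. The inner integral then equals $1$. So the first term of \eqref{master}
lies between $\Phi(p)-1/\pi$ and $\Phi(p)$.

\emph{The second integral.} By Stokes' formula,
\[
\int_X\chi_1\,d\chi_2\wedge dY=\int_XY\,d\chi_1\wedge d\chi_2
-\oint_{\partial X}Y\chi_1\,d\chi_2 .
\]
The first term on the right is $O(1)$ by \eqref{energy}. In the second only the
holes contribute. On a hole $V$ is constant, and $U$ takes each noncritical value
at most four times. Otherwise $F$ would map three half-discs to the same side of
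one horizontal segment, contradicting \eqref{two}. For fixed $v$, the function
$u\mapsto\varphi^-(u+\ii v)\,\tau(M+u)$ increases from $0$ to $1$. So $\chi_2$ has
total variation at most $4$ on each hole, and the boundary term is $O(1)$.

This proves (1), and (2) follows by Corollary \ref{wavecor}. For (3), the quarter
turn reduces us to $m=1$, and we may assume $\delta_1(p)>0$. By Lemma \ref{frozen},
both integrals in \eqref{master} vanish and $\bar h(p)\le Ce^{-\delta_1(p)}$. Since
$H(p)$ is a nonnegative integer, $\PP(H(p)\ne0)\le\bar h(p)$.
\end{proof}

\subsection{Examples}
The uniform solution of \cite[Section 3]{DFV} has constant coefficients $L_p=A$,
where $A=\alpha^{r^2-t^2}$ and $\alpha^{t^2}=\alpha^{r^2}+\alpha^{s^2}$. We allow
any $A\in(0,1)$, and put
\[
Q(p)=(1-A)\,i^2+A\,j^2-A(1-A)\,n^2 .
\]

\begin{cor}\label{ellipse}
Suppose that $L_p=A$ for all $p$. There is an absolute constant $C$ such that the
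following holds for every stepped surface $S$ and every interior point $p\in S$.
If $Q(p)<0$, let $\zeta$ be the root in the upper half-plane of
$P(z)=x_4z^2-(i+An)z+Ax_1$. Then
\[
\Bigl|\EE_S\,h(p)-j-\frac{x_1\arg\zeta-x_2\arg(\zeta-A)+x_3\arg(\zeta-1)}{\pi}
\Bigr|\le C .
\]
If $Q(p)>0$, both roots of $P$ lie in one of the intervals $G_1=(0,A)$,
$G_2=(A,1)$, $G_3=(1,\infty)$, $G_4=(-\infty,0)$. If they lie in $G_m$, then
\[
\PP_S\bigl(h(p)\ne f_m(p)\bigr)\le C\exp\Bigl(-\frac{Q(p)^{3/2}}{6n^2}\Bigr).
\]
\end{cor}
\begin{proof}
By \eqref{LR} the solution is finite-gap of genus zero, with constant angles
$0,A,1,\infty$. All M-curves of genus zero are isomorphic, so $C$ is absolute. We
have
\[
F=x_1\log z-x_2\log(z-A)+x_3\log(z-1)+\ii\pi j,\qquad
F'=\frac{P(z)}{z(z-A)(z-1)},
\]
and the discriminant of $P$ is $Q(p)$. The first claim follows from Theorem
\ref{main}(1) and Lemma \ref{saddle}.

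The polynomial $P$ is positive at $0$, $A$, $1$ and $\pm\infty$. So real roots
$z_1<z_2$ lie in a common gap. The quarter turn exchanges $A$ with $1-A$ and
preserves $Q$, so we may assume that this gap is $(0,A)$. There the denominator of
$F'$ lies in $(0,1]$. Hence
\[
\delta_1(p)\ge\int_{z_1}^{z_2}|P(z)|\,dz=\frac{Q(p)^{3/2}}{6x_4^2}
\ge\frac{Q(p)^{3/2}}{6n^2},
\]
and Theorem \ref{main}(3) applies.
\end{proof}

On the $(r,s,t)$-plane at size $N$ we have $(i,j,n)=N(u,v,(ru+sv+t)/t)$. The
equation $Q=0$ becomes
\[
(1-A)t^2u^2+At^2v^2-A(1-A)(ru+sv+t)^2=0,
\]
which is the ellipse of \cite[Theorem 3.4]{DFV}. On a curved surface the arctic
curve is the intersection with the same quadric cone. For fixed $A$, with
probability tending to one, the height is frozen at all points outside the cone
whose distance to it exceeds a large multiple of $N^{1/3}(\log N)^{2/3}$. The
exponent $1/3$ is the true one for the Aztec diamond \cite{Joh}.

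\begin{example}
{\bf Random angles.} Let $\Sigma$ have any genus, and let the $\lambda^m_l$ be
independent, with law $\mu_m$ on $I_m$. The boundary values of $V$ are sums of
counting functions of the angles. By the Glivenko--Cantelli theorem and
\eqref{lip}, almost surely $\Phi(p)/N$ converges as $p/N\to\xi$. The limit is
deterministic and homogeneous of degree one in $\xi$. By Theorem \ref{main} it is
the quenched limit shape on every sequence of surfaces. Related genus zero models
on the Aztec diamond are studied in \cite{BPZ}.
\end{example}

\section{The case of periodic slanted initial data: the holographic principle}

\subsection{Reduction to finite-gap solutions}
For integers $0\le r,s<t$, the \emph{$(r,s,t)$-slanted surface} consists of the
points of $\Lambda$ with $0\le ri+sj+tk<2t$. We now allow the apex to be any point.
We use the following known result; see also its use in \cite{BT,BBG}. A bipartite
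graph is \emph{minimal} if no zig-zag path closes up or crosses itself, and no two
zig-zag paths cross twice in the same order.

\begin{thm}[\cite{KO,GK,Fock,BCT}]\label{fock}
Let a doubly periodic minimal bipartite graph carry positive periodic weights.
There are an M-curve $\Sigma$, a vector $\kappa\in\R^g$, and a periodic assignment
of points of $X_0$ to the zig-zag paths, with the following properties. Paths of
different directions receive distinct points, in the cyclic order of the
directions. The weights are gauge equivalent to Fock's weights
\[
\frac{|E(\lambda,\lambda')|}{\theta(\kappa+d(f))\,\theta(\kappa+d(f'))}.
\]
Here $\lambda,\lambda'$ belong to the two zig-zag paths through the edge, $f,f'$
are the adjacent faces, and $d$ is the discrete Abel map. Moreover, urban renewal
takes Fock's weights to Fock's weights with the same data, up to gauge.
\end{thm}

\begin{lemma}\label{periodic}
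A solution with doubly periodic positive initial data on a slanted surface is
finite-gap, with periodic sequences of angles.
\end{lemma}
\begin{proof}
The zig-zag paths of the infinite dual graph are the level curves
$x_m=l-\frac12$, formed by the sides on which $x_m$ takes the values $l-1$ and $l$.
Each $x_m$ is monotone in $i$ and in $j$, so these curves are staircases. Since
$r,s<t$, the directions of the four families lie in the four open quadrants, in
cyclic order.

Curves of one family are disjoint, and the families $m$ and $m+2$ run in opposite
directions. Two curves of the families $m$ and $m+1$ cross only on sides
$\{q,q+e_m\}$. Two such crossings would give points of the surface differing by
$e+de_{m+2}$ with $d\ge0$, which is impossible on a stepped surface. So the graph
is minimal.

Apply Theorem \ref{fock}, and let $\lambda^m_l$ be the point assigned to the curve
$x_m=l-\frac12$. The discrete Abel map is $\pm D(p)$ plus a constant, and we absorb
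the sign and the constant into $\kappa$. The move $S\leftrightarrow S'$ in the
proof of Theorem \ref{holo} is urban renewal, for the weights $1/(T_qT_{q'})$. So
these weights remain gauge equivalent to Fock's after any finite sequence of moves.
Any point $p$ can be made a square face with neighbors $p-e_1,\dots,p-e_4$ by
finitely many moves. Equating the alternating products of the weights around this
face gives
\[
\frac{L_p}{R_p}=\frac{\theta_{12}\theta_{34}E_{12}E_{34}}
{\theta_{14}\theta_{23}E_{14}E_{23}} .
\]
Together with $L_p+R_p=1$ and Lemma \ref{fay}, this is \eqref{LR}.
\end{proof}

This covers the uniform, $2\times2$-periodic and $m$-toroidal data of \cite{DFV},
with no restriction to $r=s$. It also covers the data $T=1$, which give uniformly
random matchings of pinecones.

\subsection{The arctic cone}
Let $\mu_m$ be the average of the points $\lambda^m_l$ over one period, as a divisor
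of mass one. For $\xi\in\R^3$ put $D_\xi=\sum_m(-1)^{m-1}x_m(\xi)\mu_m$. The
corresponding function $F_\xi=U_\xi+\ii V_\xi$ is linear in $\xi$. Regarding $\cP$
as a real cone, with interior $\cP^\circ$, define
\[
\fh(\xi)=\Phi(D_\xi)\quad(\xi\in\cP),\qquad
\cL=\{\xi\in\cP^\circ:\ dF_\xi\text{ has a zero in }\Sigma^+\}.
\]
The function $\fh$ is Lipschitz and homogeneous of degree one. Neither $\fh$ nor
$\cL$ depends on the apex.

\begin{thm}\label{cone}
Let $T$ have doubly periodic positive initial data on a slanted surface.
\begin{enumerate}
\item Statements (1) and (2) of Theorem \ref{main} hold with $\fh$ in place of
$\Phi$, for every apex and every stepped surface, with a constant depending only on
the initial data.
\item $\cL$ is an open cone. The zero $\zeta(\xi)$ of $dF_\xi$ gives a
homeomorphism from the set of rays of $\cL$ onto $\Sigma^+$. On $\cL$ the function
$\fh(\xi)=V_\xi(\zeta(\xi))/\pi$ is real analytic, and it is not affine on any open
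set.
\item At each point of $\cP^\circ\setminus\cL$, the function $\fh$ equals one of
finitely many linear forms. If $\xi\in\partial\cL\cap\cP^\circ$, then $dF_\xi$ has
a multiple zero on an oval.
\item The interior $\mathcal F_m$ of $\{\fh=f_m\}$ is nonempty. For each compact
$\mathcal K\subset\mathcal F_m$ there is $c>0$ such that, for large $N$, with
probability at least $1-e^{-cN}$ we have $H=f_m$ at all lattice points of
$N\mathcal K$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) As the lattice point $p$ and the apex vary, the difference between $D(p)$ and
$D_\xi$ at $\xi=p$ ranges over a finite set of divisors. So $|\Phi(p)-\fh(p)|$ is
bounded, by \eqref{lip}.

(2) By Lemma \ref{saddle} the zero is unique and simple, and it gives the value of
$\fh$. By the implicit function theorem $\cL$ is open and $\zeta(\xi)$ is real
analytic.

Conversely, fix $\zeta\in\Sigma^+$. The real linear map $\xi\mapsto dF_\xi(\zeta)$
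has a nonzero kernel. Suppose that $\xi\ne0$ and that neither $\xi$ nor $-\xi$ is in
$\cP^\circ$. The total jumps of $V_\xi$ on the four arcs are proportional to
$-x_1,x_2,-x_3,x_4$, and they then change sign only twice around $X_0$. The argument
of Section \ref{lines} leaves at most one line at each regular level, so
$dF_\xi(\zeta)\neq0$. The kernel is therefore contained in
$\cP^\circ\cup\{0\}\cup(-\cP^\circ)$, which contains no plane. So the kernel is a
line, and it depends continuously on $\zeta$. This gives the inverse map.

Since $dV_\xi$ vanishes at $\zeta(\xi)$, the derivative of $\fh$ in a direction
$\xi'\ne0$ is $V_{\xi'}(\zeta(\xi))/\pi$. This is not constant on any open set.

(3) By Lemma \ref{saddle}, the linear forms are the values of $V_\xi/\pi$ on the
holes and on the arcs of $X_0$ between angles. Let $\xi_k\in\cL$ tend to
$\xi\in\cP^\circ\setminus\cL$. Along a subsequence, $\zeta(\xi_k)$ and
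$\sigma\zeta(\xi_k)$ tend to a common point of an oval. This point is not an angle,
because the residues of $dF_\xi$ are nonzero. By Hurwitz's theorem it is a multiple
zero.

(4) By (1), $\fh$ is the scaling limit of $\bar h$, so the quarter turn reduces us
to $m=1$. We have $V_{e_1}\ge0$ and $V_{e_3}\le0$ on $X$, and both vanish on $G_1$.
By Hopf's lemma, $U_{e_1}$ has positive derivative and $U_{e_3}$ has negative
derivative along the gap between the supports of $\mu_1$ and $\mu_2$. So
$\delta_1(D_\xi)>0$ for $\xi\in\cP^\circ$ near $e_3$, and $\mathcal F_1$ is nonempty
by Lemma \ref{frozen}.

We claim that $\delta_1(D_\xi)>0$ on all of $\mathcal F_1$. Otherwise $U_\xi$ is
nondecreasing along $G_1$, and $U_{\xi'}$ has positive derivative there for
$\xi'=\xi+\eps e_1$. By the Cauchy--Riemann equations, $V_{\xi'}>0$ on a path from
$J_1$ to $J_2$ running close to $G_1$. This path meets every path from $G_1$ to
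$G_3$. So $\fh(\xi')>0$ for all $\eps>0$, contradicting $\xi\in\mathcal F_1$.

Thus each point of $\mathcal K$ has a neighborhood on which
$U_\xi(z)-U_\xi(z')\ge2c>0$, for some fixed $z$ preceding $z'$ in $G_1$. By the
finiteness used in (1), $\delta_1(p)\ge2cN-O(1)$ whenever $p/N$ lies in this
neighborhood. Now apply compactness, Theorem \ref{main}(3) and a union bound.
\end{proof}

Let $S_N$ be stepped surfaces whose interior points have depth $O(N)$. Suppose that
$S_N/N$ converges locally uniformly to a surface $\mathcal S$ passing strictly below
the apex. Theorem \ref{cone} says that the limit shape is the restriction of $\fh$
to $\mathcal S$, and that the arctic curve is $\partial\cL\cap\mathcal S$. The depth
of $\mathcal S$ is $1$-Lipschitz for the norm $|i|+|j|$, so each ray of $\cP^\circ$
meets $\mathcal S$ exactly once. Hence the liquid region is homeomorphic to
$\Sigma^+$ in every view, and any two views are related by central projection from
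the apex. For planes $\mathcal S$ this is the statement conjectured in
\cite[Section 7.2]{DFV}. The field $H$ is a three-dimensional model of the kind
suggested there.

\section{Discussion/Conclusion}

We have defined arctic curves through the height function. We have not compared
them term by term with the polynomials computed in \cite[Section 5]{DFV}, and we do
not address the conjecture made there on the order of vanishing of the
determinant.

The bound on the mean in Theorem \ref{main} is of order one, but the fluctuation
bound of order $\sqrt n$ is surely not optimal. One expects a variance of order
$\log n$ in the liquid cone, and a Gaussian free field in the coordinate $\zeta$ on
every strictly space-like surface. We also do not prove convergence of local
statistics, which \cite{BBG} does in the periodic setting. By Theorem \ref{holo},
any such result for one surface holds for every other surface that contains the
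same local patch.

Finally, all positive weights on a finite Aztec diamond are of Fock's form
\cite{BT}, with a genus that in general grows with the size. Controlling the
dependence of $C$ on $\Sigma$ would therefore give information on fully disordered
initial data.

\begin{thebibliography}{99}
\bibitem{BB} T. Berggren and A. Borodin, Geometry of the doubly periodic Aztec
dimer model, arXiv:2306.07482.
\bibitem{BBG} T. Berggren, A. Borodin and T. George, Dimer models on astroidal
zig-zag graphs, arXiv:2605.03896.
\bibitem{BoBo} A. I. Bobenko and N. Bobenko, Dimers and M-curves: limit shapes from
Riemann surfaces, Duke Math. J. 175 (2026); arXiv:2407.19462.
\bibitem{BF} A. Borodin and P. L. Ferrari, Random tilings and Markov chains for
interlacing particles, Markov Process. Related Fields 24 (2018).
\bibitem{BPW} M. Bousquet-M\'elou, J. Propp and J. West, Perfect matchings for the
three-term Gale--Robinson sequences, Electron. J. Combin. 16 (2009).
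\bibitem{BCT} C. Boutillier, D. Cimasoni and B. de Tili\`ere, Minimal bipartite
dimers and higher genus Harnack curves, Probab. Math. Phys. 4 (2023), 151--208.
\bibitem{BT} C. Boutillier and B. de Tili\`ere, Fock's dimer model on the Aztec
diamond, arXiv:2405.20284.
\bibitem{BPZ} A. Bufetov, L. Petrov and P. Zografos, Domino tilings of the Aztec
diamond in random environment and Schur generating functions, preprint (2025).
\bibitem{CR} D. Chelkak and S. Ramassamy, Fluctuations in the Aztec diamonds via a
space-like maximal surface in Minkowski 3-space, Confluentes Math. 16 (2024).
\bibitem{CEP} H. Cohn, N. Elkies and J. Propp, Local statistics for random domino
tilings of the Aztec diamond, Duke Math. J. 85 (1996), 117--166.
\bibitem{DFSG} P. Di Francesco and R. Soto-Garrido, Arctic curves of the octahedron
equation, J. Phys. A 47 (2014); arXiv:1402.4493.
\bibitem{DFV} P. Di Francesco and H. T. Vu, Arctic curves of the $T$-system with
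slanted initial data, arXiv:2403.02479.
\bibitem{EKLP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp, Alternating-sign
matrices and domino tilings I, II, J. Algebraic Combin. 1 (1992).
\bibitem{Fay} J. Fay, Theta functions on Riemann surfaces, Lecture Notes in Math.
352, Springer, 1973.
\bibitem{Fock} V. V. Fock, Inverse spectral problem for GK integrable system,
arXiv:1503.00289.
\bibitem{GK} A. B. Goncharov and R. Kenyon, Dimers and cluster integrable systems,
Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 747--813.
\bibitem{JPS} W. Jockusch, J. Propp and P. Shor, Random domino tilings and the
arctic circle theorem, arXiv:math/9801068.
\bibitem{Joh} K. Johansson, The arctic circle boundary and the Airy process, Ann.
Probab. 33 (2005), 1--30.
\bibitem{KV} D. Keating and H. T. Vu, Perfect t-embeddings of uniformly weighted
generalized tower graphs, arXiv:2509.18791.
\bibitem{KO} R. Kenyon and A. Okounkov, Planar dimers and Harnack curves, Duke
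Math. J. 131 (2006), 499--524.
\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, Ann. of
Math. 163 (2006), 1019--1056.
\bibitem{KP} R. Kenyon and I. Prause, Limit shapes from harmonicity: dominos and
the five vertex model, J. Phys. A 57 (2024).
\bibitem{KLWZ} I. Krichever, O. Lipan, P. Wiegmann and A. Zabrodin, Quantum
integrable models and discrete classical Hirota equations, Comm. Math. Phys. 188
(1997), 267--304.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in Surveys in
Combinatorics 1989, Cambridge Univ. Press, 148--188.
\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest
descent method and the asymptotic behavior of polynomials orthogonal on the unit
circle with fixed and exponentially varying nonanalytic weights, Int. Math. Res.
Pap. (2006).
\bibitem{Nic} M. Nicoletti, Local statistics and shuffling for dimers on a
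square-hexagon lattice, arXiv:2211.14682.
\bibitem{Propp} J. Propp, Generalized domino-shuffling, Theoret. Comput. Sci. 303
(2003), 267--301.
\bibitem{Speyer} D. E. Speyer, Perfect matchings and the octahedron recurrence, J.
Algebraic Combin. 25 (2007), 309--348.
\bibitem{Zhang} X. Zhang, The domino shuffling height process and its hydrodynamic
limit, arXiv:1808.07409.
\end{thebibliography}

\end{document}
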